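\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\range}{range}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of pinning]{A short proof of pinning in the extended Lugiato-Lefever equation}
\author{Claude}
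\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengel, Pelinovsky and Reichel showed that a non-degenerate stationary solution of the Lugiato-Lefever equation survives a small drift $\epsilon V(x)\partial_x$ when it is placed at a simple zero of an effective potential $\Veff$. For a stable starting solution they also showed that the sign of $\epsilon\Veff'$ decides between spectral instability and asymptotic stability in $H^1$. We give a short proof of these results under the original hypotheses. Existence takes one application of the Implicit Function Theorem, and the critical eigenvalue is read off from the $x$-derivative of the stationary equation. One energy inequality, based on the Hessian of the Schr\"odinger energy, replaces the Fourier analysis of the resolvent, the perturbation theory for generators and the interpolation argument of the original proof.
\end{abstract}

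\keywords{Nonlinear Schr\"odinger equation, pinning, asymptotic stability, energy method}

\maketitle

\section{Introduction}

The Lugiato-Lefever equation (LLE) \cite{LL} is a damped and driven nonlinear Schr\"odinger equation whose stable stationary solutions describe frequency combs in optical ring resonators. To model a weak second pump, Bengel, Pelinovsky and Reichel \cite{BPR} added a drift term and studied
\begin{equation}\label{eq:dyn}
\iu\partial_t u=-d\partial_x^2u+\iu\epsilon V(x)\partial_xu+(\zeta-\iu\mu)u-|u|^2u+\iu f_0,\qquad x\in\T=\R/2\pi\Z.
\end{equation}
Here $d\neq0$, $\zeta$, $\mu$ and $f_0$ are real constants (dispersion, detuning, damping and pump strength), and $\epsilon\in\R$ is small. Stationary solutions satisfy
\begin{equation}\label{eq:stat}
-du''+\iu\epsilon V(x)u'+(\zeta-\iu\mu)u-|u|^2u+\iu f_0=0,\qquad x\in\T.
\end{equation}
For $\epsilon=0$ all translates of a solution are solutions. The drift selects particular translates, an effect called \emph{pinning} in \cite{BPR}.

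This note gives a simpler proof of the three theorems of \cite{BPR}, which are restated in Section~\ref{sec:results}. The argument runs as follows.
\begin{itemize}
\item Theorem~\ref{thm:existence} (existence) is proved by moving the shift from the solution to the potential and dividing the equation by $\epsilon$. The resulting problem is regular, so no Lyapunov-Schmidt splitting is needed.
\item Theorem~\ref{thm:spectral} (spectral stability) comes from the exact identity $\cL_\epsilon u'=-\epsilon V'u'$, where $\cL_\epsilon$ is the linearization at a solution $u$ of \eqref{eq:stat}. Neither the solution nor the eigenfunction is differentiated in $\epsilon$.
\item Theorem~\ref{thm:nonlinear} (asymptotic stability) is proved directly in $H^1$, with a scalar product built from the Hessian of the Schr\"odinger energy. In this product $\cL_\epsilon$ is strictly dissipative up to an $L^2$ term (Lemma~\ref{lem:main}). This one inequality generates the semigroup, bounds the resolvent, and excludes the large unstable eigenvalues in Theorem~\ref{thm:spectral}.
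\end{itemize}

The hardest step in \cite{BPR} is a high-frequency resolvent bound in $L^2$. It is proved there by a gauge transformation and a separation of resonant from non-resonant Fourier modes, following the work of Stanislavova and Stefanov \cite{SS} on the case $\epsilon=0$. Decay is then carried to $H^1$ by complex interpolation. An abstract high-frequency resolvent estimate was later developed in \cite{B24} for solitary waves of the LLE without drift. The recent study \cite{B26} of the dynamics of \eqref{eq:dyn} builds on the linear estimates of \cite{BPR}. None of these estimates is used below.

Several of our ingredients have earlier sources. Haragus, Johnson, Perkins and de Rijk \cite[Appendix~A]{HJPR} introduced a modified energy for the LLE without drift in order to control regularity in a nonlinear iteration, see also \cite{Z}. Our energy differs from the $H^1$ version of theirs only in terms of order zero. Deriving resolvent bounds from such damping estimates, and then applying the Gearhart-Pr\"uss Theorem, is an established method for viscous roll waves \cite{JZN,RZ}. Division by the small parameter is the device of Crandall and Rabinowitz \cite{CR}. The overall passage from the spectrum to nonlinear decay is that of \cite{SS,BPR}, and a linearized form of the identity for $u'$ occurs in \cite{BPR}. Our contribution is to show that, with the energy written as a Hessian, the drift costs a single integration by parts, and that the whole theory then reduces to the few computations below.

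\section{Main results}\label{sec:results}

We identify $\C$ with $\R^2$, so that multiplication by $-\iu$ becomes the matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We write $H^k=H^k(\T,\R^2)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2=H^0$. The potential is subject to the following assumption.
\begin{itemize}
\item[(A1)] $V\in C^1(\T,\R)$.
\end{itemize}
Equation \eqref{eq:dyn} now reads
$$
\partial_tu=F(u)+\epsilon Vu',\qquad F(u):=J(-du''+\zeta u-|u|^2u)-\mu u+(f_0,0)^\top.
$$
For $u\in H^2$ we have $F(u+v)=F(u)+(JA_u-\mu)v+N_u(v)$, where
\begin{gather*}
A_u:=-d\partial_x^2+W_u,\qquad W_u:=(\zeta-|u|^2)I-2uu^\top,\\
N_u(v):=-J\big(|v|^2u+2(u\cdot v)v+|v|^2v\big).
\end{gather*}
The symmetric operator $A_u$ is the Hessian of $\int_\T\big(\frac d2|u'|^2+\frac\zeta2|u|^2-\frac14|u|^4\big)dx$. The linearization of \eqref{eq:dyn} at $u$ is
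\begin{equation}\label{eq:lin}
\widetilde L_{u,\epsilon}:=JA_u-\mu+\epsilon V\partial_x,
\end{equation}
and that of \eqref{eq:stat} for $\epsilon=0$ is $L_u:=A_u+\mu J$. Thus $\widetilde L_{u,0}=JL_u$. In spectral questions all spaces are complexified, and $\widetilde L_{u,\epsilon}$ acts in $L^2$ with domain $H^2$ unless stated otherwise.

\begin{Remark}\label{rem:fredholm}
Let $k\in\{1,2,3\}$. The operator $I+dJ\partial_x^2:H^k\to H^{k-2}$ is an isomorphism, because its Fourier symbol $I-dn^2J$ is $(1+d^2n^4)^{1/2}$ times a unitary matrix. The operator $\lambda-\widetilde L_{u,\epsilon}:H^k\to H^{k-2}$ differs from it by a compact operator, so it is Fredholm of index zero. Solving the eigenvalue equation for $v''$ and using (A1) shows that its kernel lies in $H^3$. Hence, for each $k$, it is invertible if and only if $\lambda$ is not an eigenvalue. In the same way, every $H^2$ solution of \eqref{eq:stat} lies in $H^3$.
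\end{Remark}

\begin{Definition}
A non-constant solution $u_0\in H^2$ of \eqref{eq:stat} for $\epsilon=0$ is \emph{non-degenerate} if $\ker L_{u_0}=\spann\{u_0'\}$.
\end{Definition}

For such a solution Remark~\ref{rem:fredholm} gives $\ker L_{u_0}^*=\spann\{\phi_0^*\}$ with some $\phi_0^*\neq0$. Setting $\psi:=J\phi_0^*$, we have
\begin{equation}\label{eq:range}
\ker\widetilde L_{u_0,0}=\spann\{u_0'\},\qquad \range\widetilde L_{u_0,0}=\{\psi\}^\perp .
\end{equation}
The \emph{effective potential} is
$$
\Veff(\sigma):=\RT\int_\T\iu V(x+\sigma)u_0'\bar\phi_0^*\,dx=\langle V(\cdot+\sigma)u_0',\psi\rangle .
$$
By (A1) it is continuously differentiable, with $\Veff'(\sigma)=\langle V'(\cdot+\sigma)u_0',\psi\rangle$. The three theorems below are Theorems 1--3 in the arXiv version of \cite{BPR}.

\begin{Theorem}\label{thm:existence}
Let $d\in\R\setminus\{0\}$ and $f_0,\zeta,\mu\in\R$, and assume (A1). Let $u_0$ be a non-degenerate solution and $\sigma_0$ a simple zero of $\Veff$. Then there are $\epsilon^*,C>0$ and a continuous branch $(-\epsilon^*,\epsilon^*)\ni\epsilon\mapsto u(\epsilon)\in H^2$ of solutions of \eqref{eq:stat} such that
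$$
\|u(\epsilon)-u_0(\cdot-\sigma_0)\|_{H^2}\le C|\epsilon|.
$$
\end{Theorem}

A solution $u$ of \eqref{eq:stat} is \emph{spectrally unstable} if $\widetilde L_{u,\epsilon}$ has an eigenvalue with positive real part, and \emph{spectrally stable} otherwise. The stability results need a second assumption.
\begin{itemize}
\item[(A2)] Zero is an algebraically simple eigenvalue of $\widetilde L_{u_0,0}$, and the rest of the spectrum lies in $\{\RT\lambda\le-\xi\}$ for some $\xi>0$.
\end{itemize}
By \eqref{eq:range}, simplicity implies $\langle u_0',\psi\rangle\ne0$. Under (A2) we normalize $\phi_0^*$, as in \cite{BPR}, by
\begin{equation}\label{eq:norm}
\langle u_0',\psi\rangle=1.
\end{equation}
This fixes the sign of $\Veff$.

\begin{Theorem}\label{thm:spectral}
In the setting of Theorem~\ref{thm:existence} assume also (A2). Let $\epsilon\mapsto u(\epsilon)\in H^2$ be any continuous branch of solutions of \eqref{eq:stat} with $u(0)=u_0(\cdot-\sigma_0)$. Then there is $\epsilon_0>0$ such that the following holds for $0<|\epsilon|<\epsilon_0$.
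\begin{itemize}
\item[(i)] If $\epsilon\Veff'(\sigma_0)>0$, then all eigenvalues of $\widetilde L_{u(\epsilon),\epsilon}$ have negative real part. In particular, $u(\epsilon)$ is spectrally stable.
\item[(ii)] If $\epsilon\Veff'(\sigma_0)<0$, then $u(\epsilon)$ is spectrally unstable.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:nonlinear}
In case (i) of Theorem~\ref{thm:spectral} the solution $u(\epsilon)$ is asymptotically stable. That is, there are $\eta,\delta,C>0$ such that every solution $\varphi\in C([0,T),H^1)$ of \eqref{eq:dyn} with maximal existence time $T$ and $\|\varphi(0)-u(\epsilon)\|_{H^1}<\delta$ satisfies $T=\infty$ and
$$
\|\varphi(t)-u(\epsilon)\|_{H^1}\le C\eu^{-\eta t}\|\varphi(0)-u(\epsilon)\|_{H^1}\qquad\text{for all }t\ge0.
$$
\end{Theorem}

\begin{Remark}
As in \cite{BPR}, the constants in Theorem~\ref{thm:nonlinear} depend on $\epsilon$. The value $\epsilon=0$ has to be excluded, since the translates of $u_0$ are then stationary. Both signs of $d$ are treated at once, and no sign is assumed for $\mu$.
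\end{Remark}

Replacing $V$ by $V(\cdot+\sigma_0)$ and $u$ by $u(\cdot+\sigma_0)$, we assume in all proofs that $\sigma_0=0$. Thus, with $\cL_0:=\widetilde L_{u_0,0}$,
\begin{equation}\label{eq:zero}
\langle Vu_0',\psi\rangle=\Veff(0)=0,\qquad\langle V'u_0',\psi\rangle=\Veff'(0)\neq0 .
\end{equation}

\section{Proof of the existence result}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $X:=\{w\in H^2:\langle w,u_0'\rangle=0\}$. By \eqref{eq:range}, $\cL_0$ maps $X$ isomorphically onto the hyperplane $\{\psi\}^\perp\subset L^2$. We look for a solution
$$
u=(u_0+\epsilon w)(\cdot-\sigma),\qquad w\in X,\quad\sigma\in\R.
$$
Since $F$ commutes with translations and $F(u_0)=0$, equation \eqref{eq:stat} is equivalent to $\epsilon\,G(w,\sigma,\epsilon)=0$, where
$$
G(w,\sigma,\epsilon):=\cL_0w+V(\cdot+\sigma)(u_0'+\epsilon w')-\epsilon J\big(|w|^2u_0+2(u_0\cdot w)w+\epsilon|w|^2w\big).
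$$
By (A1) the map $G:X\times\R\times\R\to L^2$ is $C^1$. By \eqref{eq:zero}, $Vu_0'$ lies in $\{\psi\}^\perp$, so there is $w_0\in X$ with $G(w_0,0,0)=\cL_0w_0+Vu_0'=0$. The derivative of $G$ with respect to $(w,\sigma)$ at $(w_0,0,0)$ is
$$
X\times\R\ni(w,s)\mapsto\cL_0w+sV'u_0'\in L^2 .
$$
It is an isomorphism, because $V'u_0'\notin\{\psi\}^\perp$ by \eqref{eq:zero}. The Implicit Function Theorem gives a $C^1$ curve $(w(\epsilon),\sigma(\epsilon))$ through $(w_0,0)$ on which $G$ vanishes. The corresponding branch $u(\epsilon)$ is continuous in $H^2$, since translations are strongly continuous isometries. Finally, $u_0\in H^3$ gives
\[
\|u(\epsilon)-u_0\|_{H^2}\le|\sigma(\epsilon)|\,\|u_0'\|_{H^2}+|\epsilon|\,\|w(\epsilon)\|_{H^2}\le C|\epsilon| .\qedhere
\]
\end{proof}

\section{Proof of the stability result}

\subsection{Preliminary notes}

We first observe that (A2) forces $\mu>0$. Multiplying $(A_{u_0}-\mu J)\phi_0^*=0$ by $J$ gives $\cL_0\phi_0^*=-2\mu\phi_0^*$, so $\mu\ge0$ by (A2). If $\mu=0$, then $\phi_0^*$ is a multiple of $u_0'$. Hence $\langle u_0',J\phi_0^*\rangle=0$, contrary to \eqref{eq:norm}.

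From now on $u=u(\epsilon)$ is the branch in Theorem~\ref{thm:spectral}, and we abbreviate
$$
\cL_\epsilon:=\widetilde L_{u(\epsilon),\epsilon},\qquad A:=A_{u(\epsilon)},\qquad W:=W_{u(\epsilon)}.
$$
The symmetric matrices $W(x)$ are bounded uniformly in $x$ and in small $\epsilon$. We can therefore fix a constant $K$ with $B:=d^{-1}W+K\ge I$ and define the scalar product
\begin{equation}\label{eq:product}
(v,w)_*:=\langle v',w'\rangle+\langle Bv,w\rangle,\qquad v,w\in H^1 .
\end{equation}
Its norm satisfies $\|v\|\le\|v\|_{H^1}\le\|v\|_*\le C\|v\|_{H^1}$, uniformly for small $\epsilon$. Both stability theorems depend on the following lemma, which is proved in Section~\ref{sec:lemma}.

\begin{Lemma}\label{lem:main}
There are $\epsilon_1,\kappa,R>0$ such that for all $|\epsilon|\le\epsilon_1$ and $v\in H^3$
\begin{equation}\label{eq:energy}
\RT(\cL_\epsilon v,v)_*\le-\frac\mu2\|v\|_*^2+\kappa\|v\|^2
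\end{equation}
and
\begin{equation}\label{eq:resolvent}
\|v\|_*\le\frac8\mu\|(\lambda-\cL_\epsilon)v\|_*\qquad\text{whenever }\RT\lambda\ge0\text{ and }|\lambda|\ge R.
\end{equation}
\end{Lemma}

\subsection{Proof of Theorem~\ref{thm:spectral}}

Consider the rectangle
$$
\Omega:=\{\lambda\in\C:-\xi/2<\RT\lambda<R,\ |\IT\lambda|<R\}.
$$
Eigenfunctions lie in $H^3$, so by \eqref{eq:resolvent} every eigenvalue of $\cL_\epsilon$ with $\RT\lambda\ge0$ lies in $\Omega$. By (A2), the only spectrum of $\cL_0$ in $\overline\Omega$ is the simple eigenvalue $0$.

As $\epsilon\to0$, we have $\cL_\epsilon\to\cL_0$ in the norm of bounded operators from $H^2$ to $L^2$. By a Neumann series, the resolvents exist on $\partial\Omega$ for small $\epsilon$ and converge uniformly there. Hence the Riesz projections
$$
P_\epsilon:=\frac1{2\pi\iu}\oint_{\partial\Omega}(\lambda-\cL_\epsilon)^{-1}d\lambda
$$
converge in the operator norm of $L^2$ to $P_0=\langle\cdot,\psi\rangle u_0'$. Projections at distance less than one have equal rank, and the rank of $P_\epsilon$ is the total algebraic multiplicity of the eigenvalues in $\Omega$ \cite[Sections~III.6 and IV.3]{Kato}. So for small $\epsilon$ there is exactly one eigenvalue $\lambda_0(\epsilon)$ in $\Omega$, and $P_\epsilon\cL_\epsilon=\lambda_0(\epsilon)P_\epsilon$ on $H^2$. This eigenvalue is real, since $\cL_\epsilon$ has real coefficients and $\Omega$ is symmetric about the real axis.

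To find its sign, recall that $u\in H^3$ and differentiate $F(u)+\epsilon Vu'=0$ with respect to $x$. This gives
$$
\cL_\epsilon u'=-\epsilon V'u' .
$$
Applying $P_\epsilon$ and pairing with $\psi$, we obtain
$$
\lambda_0(\epsilon)\,\langle P_\epsilon u',\psi\rangle=-\epsilon\,\langle P_\epsilon(V'u'),\psi\rangle .
$$
By \eqref{eq:norm} and \eqref{eq:zero}, the two scalar products tend to $1$ and to $\Veff'(0)$ as $\epsilon\to0$. Therefore
$$
\lambda_0(\epsilon)=-\epsilon\Veff'(0)+o(\epsilon).
$$
All other eigenvalues have negative real part, so (i) and (ii) follow with some $\epsilon_0\le\epsilon_1$. \qed

\subsection{Proof of Theorem~\ref{thm:nonlinear}}

We use three textbook facts about a densely defined operator $\cL$ in a Hilbert space $H$.
\begin{itemize}
\item[(a)] (Lumer-Phillips, \cite[Theorem~II.3.15]{EN}) If $\RT(\cL v,v)_H\le\kappa\|v\|_H^2$ on the domain of $\cL$, and $\lambda-\cL$ is surjective for some $\lambda>\kappa$, then $\cL$ generates a $C_0$-semigroup.
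\item[(b)] (Gearhart-Pr\"uss, \cite[Theorem~V.1.11]{EN}) If $\cL$ generates a $C_0$-semigroup and $(\lambda-\cL)^{-1}$ exists and is uniformly bounded for $\RT\lambda\ge0$, then the semigroup decays exponentially.
\item[(c)] (\cite[Theorem~6.1.4]{Pazy}) If $\cL$ generates a $C_0$-semigroup and $N:H\to H$ is Lipschitz on bounded sets, then $\partial_tv=\cL v+N(v)$ has a unique maximal mild solution for each initial value. This solution is global if it stays bounded.
\end{itemize}

Fix $\epsilon$ as in case (i), and regard $\cL:=\cL_\epsilon$ as an operator in $(H^1,(\cdot,\cdot)_*)$ with domain $H^3$. By Theorem~\ref{thm:spectral} and Remark~\ref{rem:fredholm}, $\lambda-\cL$ is invertible whenever $\RT\lambda\ge0$. By \eqref{eq:energy} and (a), $\cL$ generates a $C_0$-semigroup. In the closed right half-plane the resolvent is bounded for $|\lambda|\ge R$ by \eqref{eq:resolvent}, and for $|\lambda|\le R$ by continuity. So (b) gives $M\ge1$ and $\eta>0$ with
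$$
\|\eu^{t\cL}\|_{H^1\to H^1}\le M\eu^{-2\eta t}\qquad\text{for }t\ge0.
$$

The perturbation $v=\varphi-u\in C([0,T),H^1)$ solves $\partial_tv=\cL v+N_u(v)$ in $H^{-1}$. This is equivalent to the mild formulation
\begin{equation}\label{eq:duhamel}
v(t)=\eu^{t\cL}v(0)+\int_0^t\eu^{(t-s)\cL}N_u(v(s))\,ds .
\end{equation}
Indeed, by Remark~\ref{rem:fredholm} each of the two says that $z=\cL^{-1}v$ is a classical solution in $H^1$ of $\partial_tz=\cL z+\cL^{-1}N_u(v)$.

Since $H^1$ is an algebra, $N_u$ is Lipschitz on bounded subsets of $H^1$, and there is $r>0$ with $M\|N_u(v)\|_{H^1}\le\eta\|v\|_{H^1}$ for $\|v\|_{H^1}\le r$. Let $\|v(0)\|_{H^1}<\delta:=r/M$. As long as $\|v\|_{H^1}\le r$, formula \eqref{eq:duhamel} gives
$$
\eu^{2\eta t}\|v(t)\|_{H^1}\le M\|v(0)\|_{H^1}+\eta\int_0^t\eu^{2\eta s}\|v(s)\|_{H^1}\,ds ,
$$
and Gronwall's inequality yields
$$
\|v(t)\|_{H^1}\le M\eu^{-\eta t}\|v(0)\|_{H^1}<r .
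$$
By continuity this bound holds on all of $[0,T)$, and $T=\infty$ by (c). \qed

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

Let $v\in H^3$. Integrating by parts in \eqref{eq:product} gives
$$
(g,v)_*=d^{-1}\langle g,Av\rangle+K\langle g,v\rangle\qquad\text{for all }g\in H^1.
$$
Take $g=JAv$. As $J$ and $J\partial_x^2$ are skew-symmetric, all derivatives cancel:
$$
\RT(JAv,v)_*=d^{-1}\RT\langle JAv,Av\rangle+K\RT\langle JAv,v\rangle=K\RT\langle JWv,v\rangle .
$$
For the drift term we use $\RT\langle Vv'',v'\rangle=-\frac12\langle V'v',v'\rangle$ and find
$$
\RT(Vv',v)_*=\tfrac12\langle V'v',v'\rangle+\RT\langle BVv',v\rangle .
$$
By \eqref{eq:lin}, these two identities give
$$
\RT(\cL_\epsilon v,v)_*\le-(\mu-\kappa|\epsilon|)\|v\|_*^2+\kappa\|v\|^2
$$
with a constant $\kappa>0$ independent of small $\epsilon$. One integration by parts also gives, after enlarging $\kappa$,
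\begin{equation}\label{eq:form}
|\langle\cL_\epsilon v,v\rangle|\le\kappa\|v\|_*^2 .
\end{equation}
Choosing $\epsilon_1\le\mu/(2\kappa)$ proves \eqref{eq:energy}.

Now let $\RT\lambda\ge0$ and $|\lambda|\ge R:=\max\{\kappa,4\kappa^2/\mu\}$, and put $g:=(\lambda-\cL_\epsilon)v$. We pair $g$ with $v$ twice, first in $(\cdot,\cdot)_*$ and then in $L^2$. By \eqref{eq:energy} and \eqref{eq:form},
$$
\frac\mu2\|v\|_*^2\le\|g\|_*\|v\|_*+\kappa\|v\|^2,\qquad
R\|v\|^2\le\|g\|_*\|v\|_*+\kappa\|v\|_*^2 .
$$
Inserting the second inequality into the first gives $\frac\mu2\|v\|_*^2\le2\|g\|_*\|v\|_*+\frac\mu4\|v\|_*^2$, which is \eqref{eq:resolvent}. \qed

\end{document}
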